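\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{asp}{Assumption}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}^{\eps,\delta}}
\newcommand{\me}{\mu^{\eps,\delta}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Fast switching and slow diffusion: A short proof]
{Invariant Measures under Fast Switching and Slow Diffusion:
A Short Proof of Convergence to the Limit Cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
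Consider a stochastic differential equation whose coefficients switch at
rates of order $1/\eps$ and whose white noise has size $\sqrt\delta$.
Suppose that the averaged flow has a Morse decomposition into hyperbolic
equilibria and one limit cycle, and that at each equilibrium the dominant
noise has a component transversal to the stable manifold. Du, Hening,
Nguyen and Yin proved, by large deviations and exit time estimates, that a
tight family of invariant probability measures then converges to the
occupation measure of the cycle as $\eps,\delta\to0$. We give a short
self-contained proof that uses neither tool. Each equilibrium is ruled out
by inserting one test function into the stationary equation. The argument
needs no additional smoothness, treats all limits of $\delta/\eps$ at once,
and covers state-dependent switching.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:int}

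Over long times, even a weak noise can decide which invariant set of a
dynamical system is observed. One way to study this effect is to follow the
invariant probability measures of the perturbed system as the noise is
turned off. Their limits are invariant under the unperturbed flow, and the
problem is to tell which invariant measures can arise.

For small white noise, the classical approach is that of Freidlin and
Wentzell \cite{FW}; see \cite{JWZZ} for recent results on repellers and
saddles. Holland \cite{Hol} treated flows with a stable limit cycle whose
equilibria are all sources. Motivated by population dynamics, Du, Hening,
Nguyen and Yin \cite{DHNY} allowed saddles, degenerate noise, and a rapidly
switching environment. Their proof combines a large deviation bound for the
distance to the averaged flow, three separate estimates for the time needed
to leave a neighborhood of a stable manifold, and an induction over the
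equilibria. It ends with an adaptation of Holland's argument.

A different approach applies the stationary equation to a Lyapunov
function. Fort and Pag\`es \cite{FP} used it to exclude repulsive sets for
stochastic algorithms with constant step, and saddles for algorithms of
gradient type. Huang, Ji, Liu and Yi \cite{HJLY} excluded strongly
repelling equilibria for diffusions. More recently, Attali \cite{Att}
excluded unstable fixed points by a second-order expansion of the
stationary equation, and Li and Wu \cite{LW} showed by a local
Ornstein--Uhlenbeck analysis that hyperbolic equilibria with excited
unstable directions lose their mass. The results on saddles in
\cite{FP,Att,LW} concern chains driven by independent innovations, and they
take a global Lyapunov function as given.

In this paper we prove the main theorem of \cite{DHNY} by the second
approach. Let $\M=\{1,\dots,m_0\}$, let $f:\R^d\times\M\to\R^d$ and
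$\sigma:\R^d\times\M\to\R^{d\times m}$, and let $W$ be a standard Brownian
motion in $\R^m$. We study
\begin{equation}\label{e:sde}
dX^{\eps,\delta}(t)=f(X^{\eps,\delta}(t),\alpha^\eps(t))\,dt
+\sqrt\delta\,\sigma(X^{\eps,\delta}(t),\alpha^\eps(t))\,dW(t),
\end{equation}
where $\alpha^\eps$ jumps from $i$ to $j\ne i$ at rate
$q_{ij}(X^{\eps,\delta}(t))/\eps$. For each $x$, the matrix
$Q(x)=(q_{ij}(x))$ is an irreducible generator, with stationary
distribution $\nu(x)=(\nu_1(x),\dots,\nu_{m_0}(x))$. The basic case is that
of constant $Q$, in which $\alpha^\eps$ is a Markov chain independent of
$W$. The averaged equation is
\begin{equation}\label{e:ode}
\frac{d}{dt}\bar X(t)=\bar f(\bar X(t)),\qquad
\bar f(x)=\sum_{i\in\M}\nu_i(x)f(x,i),
\end{equation}
and $\bar X_x(t)$ denotes its solution started at $x$.

Section \ref{sec:asp} states the theorem, and Section \ref{sec:map}
explains the proof and the origin of its ingredients. Section \ref{sec:est}
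contains four lemmas. Section \ref{sec:main} deduces the theorem and gives
an example. One of the lemmas is a classical fact about flows, which we
prove in Appendix \ref{sec:app} for completeness.

\subsection{Assumptions and main result}\label{sec:asp}
A prime denotes transposition, $\nabla^2V$ is the Hessian of $V$, and the
subscript in $C_c^k$ indicates compact support. Throughout,
$\delta=\delta(\eps)>0$ tends to $0$ with $\eps$.

\begin{asp}\label{asp1}
The systems \eqref{e:sde} and \eqref{e:ode} have the following properties.
\begin{enumerate}[(i)]
\item The functions $f(\cdot,i)$, $\sigma(\cdot,i)$ and $q_{ij}(\cdot)$ are
locally Lipschitz.
\item The field $\bar f$ is $C^1$. Its equilibria $x_1,\dots,x_{n_0-1}$ are
hyperbolic, and it has a limit cycle $\Gamma$, of period $T_\Gamma$.
\item The sets $M_k=\{x_k\}$, $k<n_0$, and $M_{n_0}=\Gamma$ form a Morse
decomposition of the flow. That is, with $\RR=M_1\cup\dots\cup M_{n_0}$:
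\begin{enumerate}[(a)]
\item for every $x\in\R^d$, the solution $\bar X_x(t)$ approaches one of
these sets, denoted $M_{m(x)}$, as $t\to\infty$;
\item if $x\notin\RR$ has a bounded backward orbit, then $\bar X_x(t)$
approaches some $M_k$ with $k<m(x)$ as $t\to-\infty$.
\end{enumerate}
\item For small $\eps$, the process $(X^{\eps,\delta},\alpha^\eps)$ is
defined for all $t\ge0$ and has an invariant probability measure $\me$.
The family $(\me)$ is tight.
\end{enumerate}
\end{asp}

Let $E^s(x^*)$ be the stable subspace of $D\bar f(x^*)$ at an equilibrium
$x^*$. It is the tangent space of the stable manifold, so the normal
vectors of that manifold are the vectors orthogonal to $E^s(x^*)$.

\begin{asp}\label{asp2}
The limit $l=\lim_{\eps\to0}\delta/\eps$ exists in $[0,\infty]$. For every
equilibrium $x^*$ of $\bar f$, there are $i^*\in\M$ and
$\beta\perp E^s(x^*)$ such that
\begin{enumerate}
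\item[1)] $\beta'f(x^*,i^*)\ne0$ or $\beta'\sigma(x^*,i^*)\ne0$,
if $0<l<\infty$;
\item[2)] $\beta'f(x^*,i^*)\ne0$, if $l=0$;
\item[3)] $\beta'\sigma(x^*,i^*)\ne0$, if $l=\infty$.
\end{enumerate}
\end{asp}

\begin{rmk}
For constant $Q$, these conditions follow from Assumptions 1.1 and 1.2 of
\cite{DHNY}. As in that paper, the Morse decomposition refers to the flow
on all of $\R^d$, so that every forward orbit approaches a Morse set;
compare \cite[Lemma 2.4]{DHNY}. The growth condition on $f$ and the strong
Markov property assumed there play no further role here.
\end{rmk}

The occupation measure $\mu^0$ of the cycle is defined by
\[
\int g\,d\mu^0=\frac1{T_\Gamma}\int_0^{T_\Gamma}g(\bar X_y(t))\,dt,
\]
where the right side does not depend on the choice of $y\in\Gamma$.

\begin{thm}\label{t:main}
Under Assumptions \ref{asp1} and \ref{asp2}, for every bounded continuous
$g:\R^d\times\M\to\R$ and every $y\in\Gamma$,
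\[
\lim_{\eps\to0}\sum_{i\in\M}\int_{\R^d}g(x,i)\,\me(dx,i)
=\frac1{T_\Gamma}\int_0^{T_\Gamma}\bar g(\bar X_y(t))\,dt,
\]
where $\bar g(x)=\sum_{i\in\M}\nu_i(x)g(x,i)$.
\end{thm}

For constant $Q$ this is \cite[Theorem 1.1]{DHNY}. For general $Q$ it
contains the extension outlined in \cite[Remark 1.4]{DHNY}, without the
global bounds on the rates required there.

\subsection{Main ideas of the proof: A road map}\label{sec:map}
Write $\dot V=\bar f'\nabla V$ and $h=\eps+\delta$, and let $\pi$ be a
limit point of the $x$-marginals of $\me$. We expand the stationary
equation in $h$. The leading order gives $\int\dot V\,d\pi=0$. If
$\dot V\ge0$ everywhere and $\nabla V=0$ on the support of $\pi$, the next
order gives
\begin{equation}\label{e:map}
\int\Lambda(x,\nabla^2V(x))\,\pi(dx)\le0.
\end{equation}
Here $\Lambda(x,H)$ is linear in the matrix $H$ and measures the combined
effect of switching and diffusion.

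The difficulty is to show that $\pi$ does not charge a saddle $x^*$. Near
$x^*$ we take $V$ to be a quadratic form with Hessian $H_u-\theta H_s$,
where $H_u$ and $H_s$ measure the unstable and stable components of
$x-x^*$. For \emph{every} $\theta>0$ this form increases along the flow
near $x^*$, and for \emph{small} $\theta$ Assumption \ref{asp2} gives
$\Lambda(x^*,H_u-\theta H_s)>0$. We cut the form off, and restore
$\dot V\ge0$ by adding a large multiple of a Lyapunov function that is flat
near the Morse sets. Then \eqref{e:map} reads
$\pi(\{x^*\})\Lambda(x^*,H_u-\theta H_s)\le0$, and we are done.

Using the Hessian of a Lyapunov function in this way is an idea of
\cite{FP}, and a test function whose Hessian vanishes at all fixed points
but one appears in \cite{Att}. The expansion is the perturbed test function
method \cite{PSV,Kus}; for limits and expansions of invariant measures
under fast switching, see \cite{BS,MS}. The matrices $H_u,H_s$ come from
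the inertia theory of the Lyapunov equation \cite{OS}. Lyapunov functions
for Morse decompositions are due to Conley \cite{Con}, and smooth versions
can be found in \cite{Wil,Li}. Our contribution is to combine these tools
through the weighted and glued test function above, with an error bound
(Lemma \ref{l:est}) that is valid for merely Lipschitz coefficients.

\section{Estimates and test functions}\label{sec:est}

We assume that $\eps$ is so small that $h=\eps+\delta\le1$. For a function
$u$ on $\R^d\times\M$, put $Qu(x,i)=\sum_jq_{ij}(x)u(x,j)$. The generator
of \eqref{e:sde} is
\[
\LL u=f'\nabla u+\frac\delta2\tr(\sigma'\,\nabla^2u\,\sigma)+\frac1\eps Qu .
\]
If each $u(\cdot,i)$ is in $C_c^2(\R^d)$, then $u$ and $\LL u$ are bounded.
It\^o's formula for switching diffusions \cite{YZ}, applied to the process
started from $\me$, therefore gives
\begin{equation}\label{e:stat}
\int\LL u\,d\me=0 .
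\end{equation}
This is the only property of the process that we shall use.

We need a locally Lipschitz solution $w:\R^d\times\M\to\R^d$ of the Poisson
equation
\begin{equation}\label{e:poisson}
Qw=\bar f-f .
\end{equation}
Let $J$ be the $m_0\times m_0$ matrix of ones, so that
$\nu(J-Q)=(1,\dots,1)$. A vector in the kernel of $J-Q$ thus has zero sum
and lies in the kernel of $Q$; by irreducibility it is zero. Hence $J-Q$
is invertible, and both $\nu$ and $w=(J-Q)^{-1}(f-\bar f)$ are locally
Lipschitz, the matrix acting on the variable $i$. Multiplying
$(J-Q)w=f-\bar f$ by $\nu$ gives $Jw=0$, and \eqref{e:poisson} follows.

\begin{lm}\label{l:est}
For every $V\in C_c^\infty(\R^d)$ there is a constant $C$, independent of
$\eps$, such that
\[
\left|\int\Big[\dot V+\eps f'\,\nabla^2V\,w
+\frac\delta2\tr(\sigma'\,\nabla^2V\,\sigma)\Big]d\me\right|
\le Ch\Big(h+\int|\nabla V|\,d\me\Big).
\]
\end{lm}

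\begin{proof}
Let $w_h(\cdot,i)$ be the convolution of $w(\cdot,i)$ with a standard
mollifier of radius $h$. Since $w$ is locally Lipschitz, on $\supp V$ we
have $w_h-w=O(h)$, $Dw_h=O(1)$ and $D^2w_h=O(1/h)$. Put $v=w_h'\nabla V$.
By \eqref{e:poisson} and the product rule, uniformly on $\supp V\times\M$,
\begin{align*}
Qv&=(\bar f-f)'\nabla V+O(h|\nabla V|),\\
\nabla v&=\nabla^2V\,w+O(h+|\nabla V|),\\
\nabla^2v&=O(1+|\nabla V|/h).
\end{align*}
Since $QV=0$ and $\eps,\delta\le h$, it follows that
\begin{align*}
\LL(V+\eps v)
&=f'\nabla V+Qv+\eps f'\nabla v+\frac\delta2\tr(\sigma'\,\nabla^2V\,\sigma)
+\frac{\eps\delta}2\tr(\sigma'\,\nabla^2v\,\sigma)\\
&=\dot V+\eps f'\,\nabla^2V\,w+\frac\delta2\tr(\sigma'\,\nabla^2V\,\sigma)
+O(h^2+h|\nabla V|).
\end{align*}
All terms vanish outside $\supp V$. Now apply \eqref{e:stat} to
$u=V+\eps v$.
\end{proof}

Let $p=\lim_{\eps\to0}\eps/h=1/(1+l)$. Cases 1), 2) and 3) of Assumption
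\ref{asp2} correspond to $0<p<1$, $p=1$ and $p=0$. For a symmetric matrix
$H$, define
\begin{equation}\label{e:Lambda}
\Lambda(x,H)=\sum_{i\in\M}\nu_i(x)\Big[p\,f(x,i)'Hw(x,i)
+\frac{1-p}2\tr\big(\sigma(x,i)'H\sigma(x,i)\big)\Big].
\end{equation}

\begin{lm}\label{l:lim}
Let $\mu$ be the weak limit of $\me$ along a sequence $\eps\to0$, and let
$\pi$ be its marginal on $\R^d$. Then:
\begin{enumerate}
\item $\mu(dx,i)=\nu_i(x)\pi(dx)$.
\item $\int\dot V\,d\pi=0$ for every $V\in C_c^1(\R^d)$.
\item If $V\in C_c^\infty(\R^d)$ satisfies $\dot V\ge0$ on $\R^d$ and
$\nabla V=0$ $\pi$-almost everywhere, then \eqref{e:map} holds.
\end{enumerate}
\end{lm}

\begin{proof}
(1) For $u$ as in \eqref{e:stat}, $\eps\LL u\to Qu$ uniformly, so
$\int Qu\,d\mu=0$. Write $\mu(dx,i)=r_i(x)\pi(dx)$, where $r(x)$ is a
probability vector. As $u$ is arbitrary, $r(x)Q(x)=0$, and so
$r(x)=\nu(x)$, for $\pi$-almost every $x$.

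(2) For $V\in C_c^\infty$, let $\eps\to0$ in Lemma \ref{l:est}. The general
case follows by mollifying $V$.

(3) Divide the estimate of Lemma \ref{l:est} by $h$ and drop the
nonnegative term $h^{-1}\int\dot V\,d\me$ to get
\[
\int\Big[\frac\eps h f'\,\nabla^2V\,w
+\frac\delta{2h}\tr(\sigma'\,\nabla^2V\,\sigma)\Big]d\me
\le C\Big(h+\int|\nabla V|\,d\me\Big).
\]
The integrands are continuous with compact support. The right side tends to
$C\int|\nabla V|\,d\pi=0$. By (1), the left side tends to the integral in
\eqref{e:map}.
\end{proof}

The next two lemmas supply the local and the global part of the test
function.

\begin{lm}\label{l:quad}
For every equilibrium $x^*$ there is a symmetric matrix $H$ such that
$\Lambda(x^*,H)>0$ and the function $V_0(x)=\frac12(x-x^*)'H(x-x^*)$
satisfies $\dot V_0\ge0$ in a neighborhood of $x^*$.
\end{lm}

\begin{proof}
Let $A=D\bar f(x^*)$ and $E^s=E^s(x^*)$. Let $\Pi_u$ and $\Pi_s$ be the
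spectral projections onto the unstable and stable subspaces of $A$. By
hyperbolicity, $\Pi_u+\Pi_s=I$. Define
\[
H_u=\int_0^\infty(e^{-tA}\Pi_u)'(e^{-tA}\Pi_u)\,dt,\qquad
H_s=\int_0^\infty(e^{tA}\Pi_s)'(e^{tA}\Pi_s)\,dt .
\]
Then $z'H_uz\ge0$, with equality only for $z\in E^s$. Differentiating the
integrands in $t$ shows that $A'H_u+H_uA=\Pi_u'\Pi_u$ and
$A'H_s+H_sA=-\Pi_s'\Pi_s$. Take $H=H_u-\theta H_s$ with $\theta>0$. Since
$\bar f(x^*+z)=Az+o(|z|)$,
\[
\dot V_0(x^*+z)=\tfrac12\big(|\Pi_uz|^2+\theta|\Pi_sz|^2\big)+o(|z|^2),
\]
which is nonnegative for small $z$. Since $\Lambda$ is linear in $H$ and
$\theta$ may be taken small, it remains to prove that $\Lambda(x^*,H_u)>0$.

Evaluate all coefficients at $x^*$ and write $f_i,w_i,\sigma_i$ for their
values in state $i$. As $\bar f(x^*)=0$, equation \eqref{e:poisson} becomes
$f_i=\sum_{j\ne i}q_{ij}(w_i-w_j)$. Expanding the right side below, and
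using $\sum_jq_{ij}=0$ and $\sum_i\nu_iq_{ij}=0$, we find
\[
\sum_i\nu_i\,f_i'H_uw_i
=\frac12\sum_{i}\sum_{j\ne i}\nu_iq_{ij}(w_i-w_j)'H_u(w_i-w_j)\ge0 .
\]
If this sum is zero, then every $q_{ij}(w_i-w_j)$ lies in $E^s$, and hence
so does every $f_i$. The sum is therefore positive if $\beta'f_{i^*}\ne0$
for some $\beta\perp E^s$. Likewise,
$\sum_i\nu_i\tr(\sigma_i'H_u\sigma_i)$ is nonnegative, and is zero only if
all columns of all $\sigma_i$ lie in $E^s$. It is therefore positive if
$\beta'\sigma_{i^*}\ne0$. In each case of Assumption \ref{asp2}, one of the
two sums is positive and has a positive coefficient in \eqref{e:Lambda}.
\end{proof}

\begin{lm}\label{l:lyap}
For every compact $K\subset\R^d\setminus\RR$ there is
$\Psi\in C_c^\infty(\R^d)$ such that $\dot\Psi\ge0$ on $\R^d$,
$\dot\Psi>0$ on $K$, and $\nabla\Psi=0$ in a neighborhood of $\RR$.
\end{lm}

Lemma \ref{l:lyap} is a form of Conley's theorem and involves only the
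averaged equation. It is proved in Appendix \ref{sec:app}.

\section{Proof of the main result}\label{sec:main}

\begin{prop}\label{p:cycle}
Every measure $\pi$ as in Lemma \ref{l:lim} satisfies $\pi(\Gamma)=1$.
\end{prop}

\begin{proof}
For $K$ and $\Psi$ as in Lemma \ref{l:lyap}, Lemma \ref{l:lim}(2) gives
$\int\dot\Psi\,d\pi=0$, so $\pi(K)=0$. Since $K$ is arbitrary,
$\pi(\RR)=1$.

Fix an equilibrium $x^*$ and take $H$ and $V_0$ from Lemma \ref{l:quad}.
Choose $r>0$ such that the ball $\{|x-x^*|\le r\}$ contains no other point
of $\RR$, and $\dot V_0\ge0$ on it. Let $\zeta$ be a smooth function
supported in this ball and equal to $1$ for $|x-x^*|\le r/2$. Take $\Psi$
from Lemma \ref{l:lyap} with $K=\{r/2\le|x-x^*|\le r\}$, and set
\[
V=\zeta V_0+c\Psi,\qquad c>0.
\]
Outside $K$, both terms have a nonnegative derivative along the flow. On
$K$, $\dot\Psi$ has a positive minimum. Thus $\dot V\ge0$ on $\R^d$ if $c$
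is large. Moreover, $\nabla V=0$ on $\RR$, $\nabla^2V=0$ on
$\RR\setminus\{x^*\}$, and $\nabla^2V(x^*)=H$. Lemma \ref{l:lim}(3) now
gives
\[
\pi(\{x^*\})\,\Lambda(x^*,H)\le0 .
\]
Since $\Lambda(x^*,H)>0$, we conclude that $\pi(\{x^*\})=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By tightness and Lemma \ref{l:lim}(1), it suffices to show that every $\pi$
as in that lemma equals $\mu^0$. Given $g\in C^1(\R^d)$, choose
$V\in C_c^1(\R^d)$ such that, near $\Gamma$,
\[
V(x)=\frac1{T_\Gamma}\int_0^{T_\Gamma}t\,g(\bar X_x(t))\,dt .
\]
For $x\in\Gamma$, integration by parts yields
\[
\dot V(x)=\frac1{T_\Gamma}\int_0^{T_\Gamma}t\,\frac{d}{dt}g(\bar X_x(t))\,dt
=g(x)-\int g\,d\mu^0 .
\]
By Proposition \ref{p:cycle} and Lemma \ref{l:lim}(2),
$\int g\,d\pi=\int g\,d\mu^0$. Hence $\pi=\mu^0$.
\end{proof}

\begin{rmk}
The proof of Proposition \ref{p:cycle} uses nothing about the other Morse
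sets except that they are compact, invariant and disjoint. For any finite
Morse decomposition, it shows that limit measures do not charge a Morse set
that is a hyperbolic equilibrium satisfying the condition in Assumption
\ref{asp2}. On the other hand, the method does not produce the exit time
bounds obtained in \cite{DHNY}.
\end{rmk}

\subsection{An example}
The following system shows why the weight $\theta$ is needed. Write
$x=(\xi_1,\xi_2,\xi_3)'$ and $\varrho^2=\xi_1^2+\xi_2^2$, and let
$e_1,e_2,e_3$ be the standard basis of $\R^3$. Take $\M=\{1,2\}$,
$q_{12}=q_{21}=1$, $\delta=\eps$, $\sigma=be_3$ with $b>0$, and
$f(x,i)=\bar f(x)+(-1)^ie_1$, where
\[
\bar f(x)=\big(\xi_1(1-\varrho^2)-\xi_2,\ \xi_2(1-\varrho^2)+\xi_1,\
-\xi_3\big)'.
\]
The Morse sets are the saddle at the origin, whose stable manifold is the
$\xi_3$-axis, and the cycle $\Gamma=\{\varrho=1,\ \xi_3=0\}$. The bound
$\LL|x|^2\le C-|x|^2$ gives Assumption \ref{asp1}(iv), and Assumption
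\ref{asp2} holds with $\beta=e_1$. Here $w=(-1)^ie_1/2$,
$H_u=\frac12\diag(1,1,0)$ and $H_s=\frac12\diag(0,0,1)$, so
\[
\Lambda(0,H_u-\theta H_s)=\frac{1-\theta b^2}{8}.
\]
The white noise acts along the stable direction and contributes with the
wrong sign, but any $\theta<b^{-2}$ lets the switching prevail.

\appendix
\section{Proof of Lemma \ref{l:lyap}}\label{sec:app}

Dividing $\bar f$ by $1+|\bar f|^2$ changes neither the oriented orbits nor
the sign of $\dot\Psi$. We may thus assume that $\bar f$ generates a $C^1$
flow $\phi_t$ defined for all $t\in\R$. Consider the invariant sets
\[
\chi_k=\{x:m(x)=k\},\qquad U_k=\chi_k\cup\dots\cup\chi_{n_0}.
\]
Call $P\subset U_k$ a \emph{$k$-trap} if it is a compact neighborhood of
$M_k\cup\dots\cup M_{n_0}$ and $\phi_t(P)\subset P$ for $t\ge0$. In that
case the sets $\phi_s(P)$, $s\ge0$, are decreasing $k$-traps, and
\begin{equation}\label{e:trap}
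\chi_k\cap\bigcap_{s\ge0}\phi_s(P)\subset M_k .
\end{equation}
Indeed, the backward orbit of a point of the left side stays in $P$, so it
cannot approach any of $M_1,\dots,M_{k-1}$. By Assumption
\ref{asp1}(iii)(b), the point lies in $\RR$, hence in $M_k$.

\medskip\noindent
\textbf{Step 1.} \emph{If $U_k$ is open, every compact $N\subset U_k$ lies
in a $k$-trap.}
Enlarge $N$ to a compact neighborhood of $M_k\cup\dots\cup M_{n_0}$ in
$U_k$. Every orbit from $N$ is in the interior of $N$ at some time $t\ge1$.
By compactness, there is $T$ such that every orbit from $N$ returns to $N$
at some time in $[1,T]$. Hence
$\bigcup_{t\ge0}\phi_t(N)=\bigcup_{0\le t\le T}\phi_t(N)$, and this set is
a $k$-trap.

\medskip\noindent
\textbf{Step 2.} \emph{Every $U_k$ is open.}
We have $U_1=\R^d$. Suppose that $U_k$ is open and let $P$ be a $k$-trap.
Let $B$ be a compact neighborhood of $M_k$ that misses the other Morse
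sets, and let $E$ be the set of points of $\partial B$ whose forward orbits
stay in $B$. Then $E$ is a compact subset of $\chi_k\setminus M_k$. By
\eqref{e:trap} and compactness, $E\cap\phi_s(P)=\emptyset$ for some
$s\ge0$. If an orbit from $P\cap\chi_k$ were outside $B$ at some time
$t\ge s$, its last entrance into $B$ would be at a point of
$E\cap\phi_s(P)$. Therefore
\[
P\cap\chi_k=\{x\in P:\phi_t(x)\in B\text{ for all }t\ge s\},
\]
which is closed. By Step 1, $P$ can be chosen to contain a neighborhood of
any given point of $U_k$. Thus $U_{k+1}=U_k\setminus\chi_k$ is open.

\medskip\noindent
\textbf{Step 3.} \emph{Construction of $\Psi$.}
It suffices to treat $K=\{z\}$, since finitely many of the resulting
functions can then be added to cover any compact $K$. Let $k=m(z)$. By
Steps 1 and 2 and \eqref{e:trap}, there is a $k$-trap $P$ with $z\notin P$.
Choose a smooth $\rho:\R^d\to[0,1]$ with compact support in $U_k$ and
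$\{\rho=1\}=P$. Every orbit in $U_k$ enters the interior of $P$, so by
compactness there is $T>0$ such that $\phi_t(\supp\rho\cup\{z\})\subset P$
for all $t\ge T$. Define
\[
G(x)=\int_0^{3T}\rho(\phi_t(x))\,dt .
\]
Then $G\in C_c^1(\R^d)$ and $\dot G(x)=\rho(\phi_{3T}(x))-\rho(x)$. Also,
$2T\le G(z)<3T$, and $G$ takes only the values $0$ and $3T$ on $\RR$.

If $G(x)>T$, then $\phi_t(x)\in\supp\rho$ for some $t\le2T$, so
$\phi_{3T}(x)\in P$. If $G(x)<3T$, then $x\notin P$. Thus $\dot G>0$ on
$\{T<G<3T\}$. Put $a=G(z)$ and choose $\eta>0$ with
$[a-2\eta,a+2\eta]\subset(T,3T)$. The set $D=\{|G-a|\le2\eta\}$ is compact
and misses $\RR$, and $\dot G>0$ on it.

Mollifying $G$, we obtain $G_1\in C_c^\infty(\R^d)$ with $|G_1-G|<\eta$ on
$\R^d$ and $\dot G_1>0$ on $D$. Let $\psi:\R\to\R$ be smooth, zero on
$(-\infty,a-\eta]$, constant on $[a+\eta,\infty)$, and with positive
derivative in between. Then $\Psi=\psi\circ G_1$ belongs to
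$C_c^\infty(\R^d)$, its gradient vanishes outside $D$, $\dot\Psi\ge0$ on
$D$, and $\dot\Psi(z)>0$. \qed

\end{document}
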